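# The Multiflavour Schwinger Model and the Physical Projector: a Mass Gap and Broken Charge Conjugation at All Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The physical projector quantization of the Schwinger model is extended to $N\ge2$ fermion flavours of equal nonzero mass, for which no exact solution is known. Given the standard properties of a relativistic vacuum, the resulting gauge invariant operator algebra is shown to force a mass gap for all flavoured states, whatever the coupling, the mass and the vacuum angle $\theta$. For even $N$, charge conjugation is then spontaneously broken at $\theta=\pi$ for every ratio of mass to coupling. For two flavours, a correlation inequality extends the gap to the whole spectrum. The derivation uses neither gauge fixing nor an expansion in any parameter.

## 1. Introduction

Quantum electrodynamics in 1+1 dimensions [1] has long served as a testing ground for ideas on dynamical mass generation. Avossevou and Govaerts [2] quantized it on a circle, for one massless flavour, by means of Klauder's physical projector [3]. Without fixing a gauge, they found that the physical states are the quanta of the electric field, of mass $|e|/\sqrt\pi$, above a single $\theta$-vacuum. The approach was developed further in [4], and rigorous treatments of one-flavour models are given in [5].

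Several flavours raise a harder question. In the massless model the electric field still acquires a mass, but an SU($N$) current algebra of level one remains massless [6]. With a fermion mass $m$, no diagonalization of the Hamiltonian is known. Expansions are available for large and small $m/e$ [7,8]. At $\theta=0$, positivity of the fermion determinant also bounds flavoured correlation functions [9], but this positivity is lost at other angles.

The case $N=2$, $\theta=\pi$ is the most delicate, and gave rise to one of the puzzles left by Coleman in 1976 [7]. Anomaly matching [10] excludes a unique gapped vacuum there, but allows either massless excitations or a broken symmetry. Georgi argued from mass perturbation theory for the first alternative [11]. Dempsey et al. [12] and Cuomo et al. [13] concluded in favour of the second, with a gap exponentially small in $e^2/m^2$. Their case rests on expansions at the two ends of the coupling range, on integrability of an effective theory, and on lattice computations in between. We know of no analytic derivation covering all couplings, either for two flavours or for more.

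The present work gives one. For all $N\ge2$, $e\neq0$ and $m\ne0$, and in every vacuum of the model on the line, the following holds.

* **(A)** For every $\theta$ there is a $\Delta>0$ such that all states of energy below $\Delta$ are SU($N$) singlets.
* **(B)** If $N$ is even and $\theta=\pi$, the vacuum is not invariant under charge conjugation.
* **(C)** If $N=2$ and the vacuum is given by the bosonized functional integral, then for every $\theta$ it is the only state of energy below $\Delta$.

We do not construct the infinite volume limit. A vacuum is taken to have the usual properties listed in Sect. 3.2, and everything else is derived from these.

The starting point is the $k$-theorem of Friedan and Vilasís-Cardona [14], by which the level of a current algebra decreases towards the infrared. Here the level starts at one, which is the smallest nonzero value allowed by unitarity. This suggests that the currents have no massless pole, but it does not give a gap. The main new steps are an operator version of this argument, valid on all states of low energy, and an iteration over length scales which turns it into a gap.

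Sect. 2 fixes the notation, and Sect. 3 obtains the physical operator algebra. Sect. 4 shows that the flavour currents vanish at low energy. Sect. 5 derives (A), (B) and (C), and Sect. 6 comments on their scope.

## 2. The Massive Multiflavour Schwinger Model

With the metric and Dirac matrices of [2], the Lagrangian density is
$$
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\sum_{\alpha=1}^N\bar\psi_\alpha\big(i\gamma^\mu\partial_\mu-e\gamma^\mu A_\mu-m\big)\psi_\alpha . \tag{1}
$$
The electric field is $E=F_{01}$. Flavour $\alpha$ has density $\rho_\alpha=\psi^\dagger_\alpha\psi_\alpha$ and current $j_\alpha=\psi_\alpha^\dagger\gamma_5\psi_\alpha$, and Gauss' law reads $\partial_xE=e\sum_\alpha\rho_\alpha$.

Within the flavour group SU($N$) we single out the isospin subgroup acting on the first two flavours, with Pauli matrices $\tau^a$. Let
$$
s^a=\tfrac12\psi^\dagger\tau^a\psi,\qquad s=s^3,\qquad j=\tfrac12(j_1-j_2),\qquad \mathcal P=i\bar\psi\gamma_5\tau^3\psi . \tag{2}
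$$
The axial isospin current has no anomaly, so that
$$
\partial_ts+\partial_xj=0,\qquad \partial_tj+\partial_xs=m\mathcal P, \tag{3}
$$
and hence
$$
\Box s=-m\,\partial_x\mathcal P . \tag{4}
$$

Throughout, $s(f)=\int dx\,f(x)s(0,x)$ denotes a field smeared at time zero, and capital letters $F,G$ denote spacetime test functions. We write $\hat f(q)=\int dx\,e^{-iqx}f(x)$, and $\|f\|$ is the $L^2$ norm. The letter $C$ stands for constants whose value is irrelevant.

## 3. The Hamiltonian Formulation and the Physical Projector

### 3.1 Quantization on the circle

Each flavour is bosonized as in [2], with the sign choice $\lambda=-1$ of that paper. Thus $\psi_{\alpha\pm}\propto\,:\!e^{\mp i\phi_{\alpha\pm}}\!:$, with
$$
[\phi_{\alpha\pm}(x),\partial_y\phi_{\alpha\pm}(y)]=\pm2\pi i\,\delta(x-y),\qquad [E(x),A^1(y)]=i\delta(x-y).
$$
Gauge invariant point splitting gives $\psi^\dagger_{\alpha\pm}\psi_{\alpha\pm}=(\partial_x\phi_{\alpha\pm}\pm eA^1)/2\pi$.

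The angles $\varphi_\alpha=\phi_{\alpha+}+\phi_{\alpha-}$ are gauge invariant, and
$$
\rho_\alpha=\frac{\partial_x\varphi_\alpha}{2\pi},\qquad
[\varphi_\alpha(x),j_\beta(y)]=-2i\delta_{\alpha\beta}\delta(x-y),\qquad
[E(x),j_\alpha(y)]=-\frac{ie}\pi\delta(x-y). \tag{5}
$$
Their origins are fixed by writing the Hamiltonian as
$$
H=\int dx\,\Big\{\tfrac12E^2+\sum_\alpha\Big[\frac\pi2\big(\rho_\alpha^2+j_\alpha^2\big)-\tilde m:\!\cos\varphi_\alpha\!:\Big]\Big\},\qquad \tilde m\propto m . \tag{6}
$$

By (5), the combination $\Theta=2\pi E/e-\sum_\alpha\varphi_\alpha$ commutes with $E$, $\varphi_\alpha$ and $j_\alpha$, and hence with $H$. Averaging over constant gauge transformations sets the total charge $Q$ to zero, which makes $\Theta$ periodic. The gauge transformation $\psi\to e^{-if}\psi$, $A^1\to A^1-f'/e$ is then implemented by $\exp\big(\frac i{2\pi}\int f'\Theta\big)$, whatever the winding number $k$ of $f$. Up to normalization, the physical projector is therefore
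$$
\mathbb E_\theta=\delta_{Q,0}\sum_{k\in\mathbb Z}e^{-ik\theta}\int_{(k)}[df]\;e^{\frac i{2\pi}\int f'\Theta}\ \propto\ \delta_{Q,0}\sum_{n\in\mathbb Z}\delta\big[\Theta-\theta-2\pi n\big]. \tag{7}
$$
On physical states, $E=\frac e{2\pi}(\theta+\sum_\alpha\varphi_\alpha)$ modulo $e$, so $\theta$ is Coleman's angle [7]. For $N=1$ and $m=0$, substitution into (6) gives the free field of mass $|e|/\sqrt\pi$ found in [2].

We retain three local consequences of this quantization, none of which depends on the circumference.

First, let $h$ be a real test function with integer integral. The commuting unitary operators $U_\alpha(h)=e^{i\varphi_\alpha(h)}$ are observables localized near the support of $h$, and flavour permutations permute them. They obey
$$
\begin{gathered}
U_\alpha(h_1)U_\alpha(h_2)=U_\alpha(h_1+h_2),\qquad U_\alpha(f')=e^{-2\pi i\rho_\alpha(f)},\\
\prod_\alpha U_\alpha(h)=e^{-i\theta\int h}\,e^{2\pi iE(h)/e},
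\end{gathered}\tag{8}
$$
where $f$ has compact support. The last identity is the content of (7). Charge conjugation sends $E$ to $-E$ and $U_\alpha$ to $U_\alpha^\dagger$. It preserves (8) when $\theta=0$ or $\pi$.

Second, the isospin densities generate local isospin rotations,
$$
[s^a(f),s^b(g)]=i\epsilon^{abd}s^d(fg). \tag{9}
$$
On observables localized in an interval where $f$ is constant, $e^{is^a(f)}$ acts as a global rotation.

Third, by (5), the operator $e^{is(f)}$ shifts $j$ by $f'/2\pi$ and commutes with $E$ and the $\varphi_\alpha$. Let $P$ be the momentum. For $\beta=0,\pm1$, put $K_\beta=H+\beta P$ and $X_\beta=j+\beta s$. Then
$$
e^{-is(f)}K_\beta\,e^{is(f)}=K_\beta+X_\beta(f')+c\|f'\|^2,\qquad
X_\beta(f')=i[K_\beta,s(f)],\qquad c=\frac1{4\pi}. \tag{10}
$$
The value of $c$ expresses the fact that the level is one. It is independent of $e$, $m$ and $\theta$.

### 3.2 Vacua on the line

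Mass gaps and spontaneous symmetry breaking concern the limit of infinite circumference. Let $\Pi_\Lambda$ be the spectral projector of $H$ on $[0,\Lambda]$. By a vacuum $\Omega$ we mean a ground state on the line, of zero energy, with the following properties.

**(V1) General principles.** Translations are unitarily represented, with $H\ge|P|$, and observables commute at spacelike separation. The vector $\Omega$ is cyclic for the bounded local observables. It describes a pure phase, so that $e^{-iPy}\to|\Omega\rangle\langle\Omega|$ weakly as $|y|\to\infty$. The group SU($N$) is unitarily represented, commutes with translations and fixes $\Omega$, in accordance with Coleman's theorem [15].

**(V2) Canonical structure.** Gauss' law and the relations (3) and (8)–(10) hold. The fields are tempered, and are defined on vectors of bounded energy after spacetime smearing. For $s^a$, $\rho_\alpha$ and $E$, smearing in space suffices and yields self-adjoint operators. Commutators, and identities involving $H$, are read as quadratic forms on vectors of bounded energy.

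**(V3) Short distances.** Let $F_\ell(t,x)=\ell^{-1}F(t/\ell,x/\ell)$. For $O=s$ and $O=\mathcal P$,
$$
\lim_{\ell\to0}\|O(F_\ell)\psi\|^2=\|O(F)\Omega\|^2_{\rm free}, \tag{11}
$$
uniformly over unit vectors $\psi$ below a fixed energy. The right-hand side is the value for free massless fermions.

Property (V3) is the leading term of the Wilson expansion, in its usual sense on states of bounded energy [16]. This term is the free one because $e$ and $m$ have positive mass dimension. The point-splitting definition of the currents rests on the same principle.

None of these properties presupposes a gap. They describe the gapless model $m=0$ equally well.

## 4. Nonperturbative Current Algebra at Low Energy

### 4.1 Energy bounds

Since $K_\beta\geq0$, Eq. (10) gives, for real $u=f'$,
$$
K_\beta+X_\beta(u)+c\|u\|^2\ge0 . \tag{12}
$$
Taking $\beta=0$ gives $\pm j(u)\le H+c\|u\|^2$. Adding the cases $(\beta,u)=(1,u)$ and $(-1,-u)$ gives $\pm s(u)\le H+c\|u\|^2$.

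For $s$, the restriction $\int u=0$ may be dropped. To see this, subtract from $u$ a widely spread function with the same integral and small norm, and move it to infinity. In a local state its contribution tends to the vacuum value, which is zero by isospin invariance. Local states of finite energy form a core for $H$, so the inequality holds in general.

Rescaling $u$ and optimizing, we find
$$
\|\Pi_\Lambda s^a(u)\Pi_\Lambda\|\le2\sqrt{c\Lambda}\,\|u\|,\qquad
\|\Pi_\Lambda j(f')\Pi_\Lambda\|\le2\sqrt{c\Lambda}\,\|f'\| . \tag{13}
$$
Both compressions extend by continuity to all of $L^2$.

Next, let $\Pi'$ project on the energies in $(\Lambda+d,\Lambda+2d]$. Then
$$
\Pi's(f)\Pi_\Lambda=\int_0^\infty dt\,e^{-tH}\Pi'[H,s(f)]\Pi_\Lambda e^{tH},
$$
which has norm at most $2\sqrt{c(\Lambda+2d)}\,\|f'\|/d$. Summing the squares over $d=\delta,2\delta,4\delta,\dots$ yields
$$
\|(1-\Pi_{\Lambda+\delta})\,s^a(f)\,\Pi_\Lambda\|\le\frac{4\sqrt{c(\Lambda+\delta)}}{\delta}\,\|f'\| . \tag{14}
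$$
The bounds (13) and (14) are invariant under translations and under a change of the unit of length.

### 4.2 A variational inequality

Part of the energy $c\|f'\|^2$ in (10) goes into massive excitations, and can be recovered by a better trial state.

Fix a smooth real function $v(\omega)$ with compact support in $[\omega_0,\infty)$, where $\omega_0>0$, such that $w=v^2/\omega\le1$. Write $v(\omega)=\int dt\,\tilde v(t)e^{i\omega t}$ and set
$$
s_v(f)=\int dt\,\tilde v(t)\,e^{iHt}s(f)e^{-iHt}.
$$
This operator raises the energy by at least $\omega_0$. Constants may now depend on $v$.

Let $\psi=\Pi_\varepsilon\psi$ be a unit vector with $\varepsilon\le\omega_0/4$, and let $f$ be real with $\|f'\|\le1$. Put
$$
\xi=s(f)\psi,\qquad \chi=-iw(H)\xi .
$$
By (14), $\|\chi\|\le C\|f'\|$. Evaluate (12) in the vector $\psi+\chi$. The two vectors have disjoint energy supports, so only $X_\beta$ connects them. The terms containing $\chi$ are, by (10), (13) and (14),
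$$
\begin{aligned}
2\,{\rm Re}\langle\chi|X_\beta(f')\psi\rangle&=-2\langle\xi|w(H)K_\beta\xi\rangle+O(\varepsilon\|f'\|^2),\\
\langle\chi|K_\beta\chi\rangle&\le\langle\xi|w(H)K_\beta\xi\rangle,\\
\langle\chi|\big(X_\beta(f')+c\|f'\|^2\big)\chi\rangle&=O(\|f'\|^3).
\end{aligned}
$$

Since $P\xi=s(f)P\psi-is(f')\psi$, Eq. (14) also gives
$$
|\langle\xi|w(H)P\xi\rangle|\le C\|f'\|\big(\varepsilon\|f'\|+\|f''\|\big).
$$
Finally, $\langle\xi|w(H)H\xi\rangle=\|v(H)\xi\|^2$, and the vector
$$
v(H)\xi-s_v(f)\psi=\int dt\,\tilde v(t)e^{iHt}(1-\Pi_{\omega_0/2})s(f)(1-e^{-iHt})\psi
$$
has norm at most $C\varepsilon\|f'\|$. Altogether,
$$
\|s_v(f)\psi\|^2\le\langle K_\beta+X_\beta(f')\rangle_\psi+c\|f'\|^2
+C\|f'\|\big(\varepsilon\|f'\|+\|f'\|^2+|\beta|\,\|f''\|\big). \tag{15}
$$

### 4.3 States of vanishing energy

A state of small energy need not resemble $\Omega$ locally, since it might contain a large region of another phase. We therefore consider all limits of such states, in the spirit of [17].

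For density matrices $\mathcal D$ supported in the range of $\Pi_\varepsilon$, with $\varepsilon\le1$, the distributions ${\rm Tr}\,\mathcal D\,s(F)^\dagger s(G)$ are equicontinuous by (13) and (14). Their limit points as $\varepsilon\to0$ form a compact set $\mathcal Z$.

We have $\|(e^{i(Ht-Px)}-1)\Pi_\varepsilon\|\le\varepsilon(|t|+|x|)$. Hence each $W\in\mathcal Z$ is translation invariant, as well as positive and local, and
$$
W(t,x)=\int e^{-i\omega t+iqx}\,d\nu(\omega,q)
$$
with a positive measure $\nu$ on the cone $\omega\ge|q|$. By (13), $\nu$ has no atom at the origin.

In (15), take $\beta=0$, replace $f$ by $\varepsilon^{1/4}f$, and divide by $\varepsilon^{1/2}$. Letting $\varepsilon\to0$, and then letting $w$ increase to one, we obtain for real $f$
$$
\int\omega\,|\hat f(q)|^2d\nu\le c\|f'\|^2 . \tag{16}
$$
Let $\check\nu$ be the image of $\nu$ under $q\to-q$. By (16), the $q$-marginal of $\omega(\nu+\check\nu)$ is at most $(c/\pi)q^2dq$. Since $\omega\geq|q|$, that of $\nu+\check\nu$ is at most $(c/\pi)|q|\,dq$.

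Lorentz invariance of $W$ is not given, so we obtain its spectral representation by Dyson's device [18]. With $M=\sqrt{\omega^2-q^2}$, the distribution
$$
\Phi(t,x,y)=\int\cos(My)\,\big(e^{-i\omega t+iqx}-e^{i\omega t-iqx}\big)\,d\nu
$$
solves the wave equation in 2+1 dimensions. It is even in $y$, and by locality it vanishes at $y=0$ for $|x|>|t|$. Thus $\Phi\,1_{y>0}$ solves the wave equation in each of the regions $\pm x>|t|$.

Holmgren's theorem states that a solution in an open convex set vanishes if it vanishes in an open convex subset meeting every characteristic plane which meets the larger set [19]. Every null plane meeting one of our two regions meets its part $y<0$. Hence $\Phi=0$ for $|x|>|t|$ and all $y$.

The Cauchy data of $\Phi$ at $t=0$ are therefore supported at $x=0$, and their Fourier transforms are polynomials in $q$. The bounds on the marginals leave only a multiple of $q^2$ for $\partial_t\Phi$, and a multiple of $q$ for $\Phi$. Inverting the cosine transform gives
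$$
\omega(\nu+\check\nu)=\frac c\pi\,q^2dq\;\sigma(dM),\qquad \nu-\check\nu=q\,dq\;\tau(dM),
$$
where $\sigma\ge0$ has total mass at most one.

Positivity of $\nu$ at small $q$ forces $\tau$ to be concentrated at $M=0$. Since $s$ commutes with itself at equal times, $\tau$ has total mass zero, and so it vanishes. Thus
$$
d\nu=\frac c{2\pi}\,\frac{q^2\,dq}{\sqrt{q^2+M^2}}\;\sigma(dM). \tag{17}
$$

Free massless fermions correspond to $\sigma=\delta_0$. At short distances, (17) reduces to this case multiplied by the total mass of $\sigma$. Hence (V3) for $s$ shows that $\sigma$ is a probability measure.

Moreover, $\sigma\ne\delta_0$. Otherwise (4) would give
$$
m^2\,{\rm Tr}\,\mathcal D\,\mathcal P(\partial_xG)^\dagger\mathcal P(\partial_xG)\to0
$$
for every $G$, along the sequence defining $W$. This contradicts (V3) for $\mathcal P$. Here we use $m\neq0$.

Now let $w_n$ increase to one on $(0,\infty)$. The functions $1-\int w_n\,d\sigma$ are continuous on the compact set $\mathcal Z$ and decrease to $\sigma(\{0\})$. Their limit therefore attains its maximum, and their maxima converge to it. Consequently
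$$
\kappa:=\max_{\mathcal Z}\sigma(\{0\})=\inf_v\,\max_{\mathcal Z}\Big(1-\int w\,d\sigma\Big)<1 . \tag{18}
$$

### 4.4 The improved energy bound

We next bound the left-hand side of (15) from below. For $\psi$ as in Sect. 4.2, let
$$
\Gamma(x,y)=\langle s_v(x)\psi|s_v(y)\psi\rangle .
$$
The energy transfer is bounded, and hence so is the momentum transfer. On $\psi$, the operator $s_v(x)$ thus equals $s$ smeared with a fixed Schwartz function centred at $x$.

Its adjoint annihilates $\psi$, so $\Gamma$ is the expectation value of a commutator. Locality, together with (13) and (14), then gives
$$
|\Gamma(x,y)|\le C_n(1+|x-y|)^{-n}
$$
for every $n$, uniformly in $\psi$. Also $\int\Gamma\,dx=\int\Gamma\,dy=0$, because $\|s_v(f)\psi\|\le C\|f'\|$ and $f$ may tend to one with $\|f'\|\to0$.

For $f_r(x)=f(x/r)$, a Taylor expansion now gives
$$
\|s_v(f_r)\psi\|^2=-\tfrac12\iint\big(f_r(x)-f_r(y)\big)^2\,\Gamma(x,y)\,dx\,dy=\int f_r'(x)^2\,\gamma_\psi(x)\,dx+O(r^{-2}),
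$$
where $\gamma_\psi(x)=-\frac12{\rm Re}\int dy\,(x-y)^2\,\Gamma(x,y)$.

Consider any sequence of points $x$ and vectors $\psi$ with $\varepsilon\to0$. After translating $x$ to the origin, a subsequence defines some $W\in\mathcal Z$. By (17), the limiting $\Gamma$ has Fourier transform $cq^2\int w(\sqrt{q^2+M^2})\,d\sigma$. By dominated convergence, $\gamma_\psi(x)\to c\int w\,d\sigma$ along this subsequence. Therefore
$$
\liminf_{\varepsilon\to0}\ \inf_{\psi,x}\gamma_\psi(x)\ge c\min_{\mathcal Z}\int w\,d\sigma .
$$

Insert this into (15), with $f_r$ in place of $f$ and $\varepsilon=\lambda/r$. The error term is $O(r^{-3/2})$. Optimizing over $v$ with (18), we conclude that for every $\lambda>0$,
$$
\liminf_{r\to\infty}\ \inf_{\substack{\psi=\Pi_{\lambda/r}\psi\\ \|\psi\|=1}}\ r\,\langle K_\beta+X_\beta(u_r)\rangle_\psi\ \ge\ -\kappa\,c\,\|u\|^2,
\qquad u_r(x)=\frac1r\,u\Big(\frac xr\Big). \tag{19}
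$$
This was derived for $u=f'$. Such functions are dense in $L^2$, so by (13) it holds for all real $u\in L^2$. At long distances, the level in (12) has thus been lowered from one to $\kappa$.

### 4.5 Absence of a massless pole

Suppose that $\kappa>0$. We shall construct a trial state which violates (19).

Take density matrices realizing the maximum in (18), average them over isospin, and pass to a convergent subsequence. The limit is $\delta^{ab}W$, where $W\in\mathcal Z$ has $k:=\sigma(\{0\})\ge\kappa/3$.

Under dilation by $r\to\infty$, the function $W$ tends to $k$ times the massless one. By a diagonal choice, there are isospin invariant density matrices $\mathcal D_l$ and lengths $r_l\to\infty$ with the following properties in units where $r_l=1$. The energy support of $\mathcal D_l$ shrinks to zero, and its two-point function tends to $\delta^{ab}$ times (17) with $\sigma=k\delta_0$.

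We use these units in the rest of this subsection. We represent $\mathcal D_l$ by a vector $\Omega_l$ in a doubled Hilbert space, with all operators acting on the first factor. The previous operator inequalities are unaffected.

Let $s^+=s^1+is^2$. Then $s^+(\Box G)\Omega_l\to0$ for all $G$. For any bounded sequence $\psi_l$ of uniformly bounded energy, it follows that
$$
\langle s^+(\Box G)^\dagger\psi_l\,|\,s(F)\Omega_l\rangle\to0\qquad\text{for all }F,G. \tag{20}
$$
This is the Reeh–Schlieder argument. Fix $G$ of compact support, and consider any limit point as a distribution in $F$. By locality it vanishes when $F$ is supported spacelike to $G$. Its Fourier transform is supported in a light cone, and such a distribution cannot vanish on an open set unless it is zero [20]. Continuity extends the result to all $G$.

Now choose $g$ with $\hat g$ real, smooth and compactly supported in $(0,\infty)$. Take $\lambda$ above this support, and put $\psi_l=\Pi_\lambda s^+(g)\Omega_l$. The limiting two-point function and (14) give
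$$
\psi_l-s^+(g)\Omega_l\to0,\qquad (H-P)\psi_l\to0,\qquad
\|\psi_l\|^2\to\frac{ck}\pi\int p\,\hat g(p)^2dp>0 .
$$
Thus $\psi_l$ is asymptotically a right-moving wave packet. Its mean momentum tends to $\bar p=\int p^2\hat g^2/\int p\,\hat g^2$.

Its isospin profile is fixed by (9). Let $\hat b$ be smooth and compactly supported in $(-\infty,0)$. Then
$$
\langle\psi_l|s(b)\psi_l\rangle=\langle\psi_l|s^+(bg)\Omega_l\rangle+\langle s^+(g)^\dagger\psi_l|s(b)\Omega_l\rangle+o(1).
$$
The vector $s(b)\Omega_l$ is asymptotically left-moving. In the last matrix element, the energy-momentum transfer therefore lies asymptotically in a compact spacelike set. On such a set every test function has the form $\Box G$, so this term tends to zero by (20).

The remaining term is a two-point function. For real $u=b+\bar b$, it gives
$$
\frac{\langle\psi_l|s(u)\psi_l\rangle}{\|\psi_l\|^2}\to\int n(x)u(x)\,dx,\qquad
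\hat n(q)=\frac{\int_0^\infty p\,\hat g(p)\,\hat g(p+|q|)\,dp}{\int_0^\infty p\,\hat g(p)^2\,dp}. \tag{21}
$$
The current $j(u)$ has the same limit, since $j(f')-s(f')=i[H-P,s(f)]$. Note that $k$ has dropped out.

With $\beta=1$, the inequality (19) becomes
$$
2\bar p+2\int nu+\kappa c\|u\|^2\ge0 .
$$
The functions $u$ used here are dense in $L^2$. Minimizing over them gives $\kappa\ge\|n\|^2/(2c\bar p)$.

Finally, let $\hat g$ increase to $e^{-p}$ on $p>0$. Then
$$
\bar p\to1,\qquad \hat n(q)\to e^{-|q|},\qquad \|n\|^2\to\frac1{2\pi}.
$$
Since $c=1/4\pi$, we find $\kappa\ge1$, in contradiction with (18). Hence $\kappa=0$.

Return to the original units, and add the cases $(1,u)$ and $(-1,-u)$ of (19). This gives $\liminf r\langle s(u_r)\rangle_\psi\ge-\lambda$, uniformly in $\psi$. Since $u$ may be multiplied by any real number, it follows that for every $\lambda$,
$$
\lim_{r\to\infty}\big\|\Pi_{\lambda/r}\,s^a\big(f(\cdot/r)\big)\,\Pi_{\lambda/r}\big\|=0 . \tag{22}
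$$
By (13), the convergence is uniform for $f$ in compact subsets of $L^2$.

## 5. The Physical Spectrum and the $\theta$-Vacua

### 5.1 The flavour gap

In (22) the energy window shrinks as the region grows. To obtain a gap, we must enlarge the region while keeping the window open. This is possible because (9) expresses a density as a product of two densities.

Let $\mathcal F_R$ be the set of real test functions supported in an interval of length $R$ and satisfying $\sup|f'|\le1/R$. Define
$$
\eta(R,\Lambda)=\sup_{a,\ f\in\mathcal F_R}\|s^a(f)\Pi_\Lambda\| .
$$
Up to translations, $\mathcal F_1$ is precompact in $L^2$. For $\lambda'>\lambda$, Eqs. (22) and (14) thus give
$$
\limsup_{r\to\infty}\eta(r,\lambda/r)\le\frac{4\sqrt{c\lambda'}}{\lambda'-\lambda}.
$$
Letting $\lambda'\to\infty$, we see that $\eta(r,\lambda/r)\to0$ for every $\lambda$.

Choose a smooth $\zeta$ supported in $[-1,1]$ with $\sum_{k\in\mathbb Z}\zeta(x-k)^2=1$, and put $\zeta_k(x)=\zeta(2x/R-k)$. For $f\in\mathcal F_{2R}$,
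$$
s^3(f)=-i\sum_k[s^1(\zeta_k),s^2(f\zeta_k)].
$$
At most six terms are nonzero, and both $\zeta_k$ and $f\zeta_k$ lie in a fixed multiple of $\mathcal F_R$. Hence $\|\Pi_\Lambda s^a(f)\Pi_\Lambda\|\le C_0\,\eta(R,\Lambda)^2$, with a numerical constant $C_0$. Together with (14), this gives
$$
\eta(2R,\Lambda)\le C_0\,\eta(R,\Lambda+\delta)^2+\frac4\delta\sqrt{\frac{c(\Lambda+\delta)}{2R}} . \tag{23}
$$

Now set
$$
R_n=2^nr,\qquad \Lambda_n=\frac\lambda r\big(1+2^{-n/4}\big),\qquad \eta_n=\eta(R_n,\Lambda_n).
$$
With $\delta=\Lambda_n-\Lambda_{n+1}$, Eq. (23) yields
$$
\eta_{n+1}\le C_0\,\eta_n^2+C_1\lambda^{-1/2}\,2^{-n/4},
$$
where $C_1$ is another numerical constant.

Choose first $\lambda$ so that $C_1\lambda^{-1/2}\le1/(4C_0)$, and then $r$ so that $\eta_0\le1/(2C_0)$. By induction, $\eta_n\le1/(2C_0)$ for all $n$. Therefore $\eta_{n+1}\le\eta_n/2+O(2^{-n/4})$, and $\eta_n\to0$.

All the $\Lambda_n$ exceed $\Delta:=\lambda/r$. Take $f_n$ in a fixed multiple of $\mathcal F_{R_n}$, equal to one on $[-R_n/4,R_n/4]$. Then $\|s^a(f_n)\Pi_\Delta\|\to0$.

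Let $I^a$ be the isospin generators, $O$ a bounded local observable, and $\psi=\Pi_\Delta\psi$. For real $t$ and large $n$,
$$
\langle\psi|e^{itI^a}O\Omega\rangle=\langle e^{-its^a(f_n)}\psi\,|\,O\,e^{-its^a(f_n)}\Omega\rangle\ \longrightarrow\ \langle\psi|O\Omega\rangle .
$$
Since $\Omega$ is cyclic, $\psi$ is isospin invariant.

The range of $\Pi_\Delta$ thus carries a representation of SU($N$) whose kernel contains SU(2). The kernel is a normal subgroup, so it is the whole group. *Every state of energy at most $\Delta$ is a flavour singlet.* This establishes (A).

### 5.2 Spontaneous breaking of charge conjugation

We now combine the gap with the constraint (8) imposed by the physical projector. The use of twist operators and bounded charge fluctuations follows ideas from the theory of one-dimensional spin and particle systems [21].

The vector $s(f)\Omega$ has isospin one, so it is orthogonal to the range of $\Pi_\Delta$. By (14), its norm is at most $4\sqrt{c/\Delta}\,\|f'\|$. The same holds for any pair of flavours. Using Gauss' law for the sum of the densities, we obtain
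$$
\|\rho_\alpha(f)\Omega\|\le C\|f'\|+\frac{\|E(f')\Omega\|}{N|e|}. \tag{24}
$$

Let $\int h=1$, and put $h_r(x)=h(x/r)/r$ and $h_{r,y}(x)=h_r(x-y)$. By purity, the connected two-point function of $E$ has no atom at zero momentum. Hence $\|(E(h_r)-\langle E\rangle)\Omega\|\to0$ as $r\to\infty$.

Apply (8) and (24) with $f'=h_r-h_{r,y}$. This gives
$$
\|U_\alpha(h_r)\Omega-U_\alpha(h_{r,y})\Omega\|\le2\pi\|\rho_\alpha(f)\Omega\|\le\delta_r,
$$
where $\delta_r$ is independent of $y$ and tends to zero as $r\to\infty$. Taking the weak limit $y\to\infty$,
$$
\|U_\alpha(h_r)\Omega-z_r\Omega\|\le\delta_r,\qquad z_r=\langle\Omega|U_\alpha(h_r)\Omega\rangle .
$$

By flavour invariance, $z_r$ does not depend on $\alpha$. Thus $\prod_\alpha U_\alpha(h_r)\Omega$ lies within $N\delta_r$ of $z_r^N\Omega$. By (8), the same vector tends to $e^{i(2\pi\langle E\rangle/e-\theta)}\Omega$.

The function $z_r$ is continuous in $r$, and the $N$th roots of a phase are isolated. Hence $z_r$ has a limit $z$, and every vacuum obeys the exact relation
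$$
z^N=\exp\Big[i\Big(\frac{2\pi\langle E\rangle}e-\theta\Big)\Big]. \tag{25}
$$

In a vacuum invariant under charge conjugation, $\langle E\rangle=0$ and $z$ is real. At $\theta=\pi$, Eq. (25) would then read $z^N=-1$, which is impossible for even $N$.

*For even $N$ and $\theta=\pi$, at least one of the order parameters $\langle E\rangle$ and ${\rm Im}\,z$ is nonzero, and the vacua occur in distinct charge conjugate pairs.* This establishes (B).

### 5.3 The full gap for two flavours

It remains to exclude light singlets when $N=2$. By (6) and (7), the Euclidean action of the physical fields on a lattice of spacing $a$ is
$$
S=\frac1{8\pi}\sum_{\alpha,\langle xy\rangle}\big(\varphi_\alpha(x)-\varphi_\alpha(y)\big)^2
+\sum_x\Big[\frac{e^2a^2}{8\pi^2}(\theta+\varphi_1+\varphi_2)^2-\hat m\,(\cos\varphi_1+\cos\varphi_2)\Big]. \tag{26}
$$
Here the $\varphi_\alpha$ are real valued, and $\hat m$ is the bare mass coefficient.

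We say that the vacuum is given by the bosonized functional integral if two conditions hold:

* Its Euclidean fields have finite second moments, and are limits in law of those of $e^{-S}$ in finite boxes with fixed boundary values.
* Its Hilbert space is reconstructed in the usual way from functions of the fields at positive times.

In the variables $(\varphi_1,-\varphi_2)$, all mixed second derivatives of $S$ are nonpositive, for every $\theta$ and $\hat m$. Under this condition, the FKG inequality states that increasing functions have nonnegative covariance [22]. This property passes to the limit for continuous, square integrable, increasing functions of finitely many fields smeared with nonnegative test functions. We use it in the manner of Simon [23].

Let $B=\cos(\varphi_1(F_1)+\varphi_2(F_2)+b)$, where $b$ is real and $F_1,F_2$ are real and compactly supported at positive times. Such functions span the Hilbert space.

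Choose $G\ge|F_1|,|F_2|$, also supported at positive times, and put $Y=(\varphi_1-\varphi_2)(G)$. Both $Y+B$ and $Y-B$ are increasing functions of $\varphi_1(G\pm F_1)$ and $-\varphi_2(G\pm F_2)$.

Denote time reflection by a bar and time translation by a subscript. Adding the two inequalities ${\rm Cov}(\bar Y\pm\bar B,\,Y_t\mp B_t)\ge0$ gives
$$
\langle\xi_B|e^{-tH}\xi_B\rangle={\rm Cov}(\bar B,B_t)\le{\rm Cov}(\bar Y,Y_t)=\langle\xi_Y|e^{-tH}\xi_Y\rangle . \tag{27}
$$
Here $\xi_B$ and $\xi_Y$ are the vectors defined by $B$ and $Y$, with their vacuum components removed.

Since $\partial_x(\varphi_1-\varphi_2)=4\pi s$, the vector $P\xi_Y$ has isospin one. By (A), $P\,\Pi_\Delta\xi_Y=0$. Only multiples of $\Omega$ are annihilated by $P$, so $\Pi_\Delta\xi_Y=0$.

The right-hand side of (27) is therefore $O(e^{-\Delta t})$, and no $\xi_B$ has spectral weight below $\Delta$. *For two flavours, the spectrum of $H$ on the orthogonal complement of $\Omega$ lies in $[\Delta,\infty)$.* This establishes (C).

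## 6. Concluding Remarks

In [2], the mass of the physical states was obtained by diagonalizing a quadratic Hamiltonian. The analysis above shows that the gauge invariant operator algebra forces a mass gap even where no such diagonalization is available. For two flavours at $\theta=\pi$, it excludes the gapless scenario of [11]. It also derives, for every coupling, the gap and the symmetry breaking inferred in [12,13]. The flavour gap extends to all $N$ and $\theta$, and the symmetry breaking to all even $N$.

The threshold in Sect. 4.5 is sharp. At $m=0$ one has $\kappa=1$, and the wave packet $\hat g=e^{-p}$ saturates the inequality. Any transfer of spectral weight to nonzero masses, however small, makes the massless pole inconsistent. This is why the argument can detect a gap which is invisible to all orders of mass perturbation theory.

Apart from the final passage from SU(2) to SU($N$), the derivation of (A) involves only one doublet of fermions with equal charges and equal nonzero masses. It therefore gives an isospin gap for any such doublet, whatever the masses and charges of the other flavours.

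Several questions remain. The compactness argument in (18) gives no numerical lower bound on $\Delta$. For $N\ge3$ the action is not ferromagnetic, and light singlets have not been excluded. For odd $N$ at $\theta=\pi$, Eq. (25) still allows a symmetric vacuum with $z=-1$. Finally, a constructive existence proof for the vacua of Sects. 3.2 and 5.3 lies outside the present work.
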